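\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\Gb}{\overline{\Gamma}^{*}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Undecidability of the Sum DoF of the $K$ User\\ Interference Channel with Partial CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fully connected $K$ user interference channel with single antenna nodes has $K/2$ degrees of freedom (DoF) if the transmitters know every link perfectly, and $1$ DoF if they know every link only to finite precision. We show that if each link may be of either kind, then no algorithm can decide whether the sum DoF equals a given integer. We also show that for every CSIT level $\beta\in(0,1]$ and every $m$, there is such a channel, with $1+m2^{m+1}$ users and CSIT levels $0$ and $\beta$, whose DoF region contains an exact affine copy of the normalized closure of the entropy region of $m$ random variables. In particular, a channel with $129$ users has a DoF region that is not a polytope. The main idea is that interference which cannot be aligned hides part of a codeword from a receiver, so that the DoF of that receiver measure a conditional entropy of the rest.
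\end{abstract}

\section{Introduction}
The DoF of a wireless network depend strongly on the channel state information at the transmitters (CSIT). A long line of work has sought a general description of this dependence. We show that no algorithm can provide an exact one, even for the single antenna interference channel (IC).

\subsection*{Perfect, Finite Precision and Partial CSIT}
With perfect CSIT the $K$ user IC has $K/2$ DoF \cite{CJ}. With finite precision CSIT it has one \cite{AIS}. Partial CSIT interpolates between these cases by letting the estimation error of a link have variance $P^{-\beta}$, where $P$ is the SNR and $\beta\in[0,1]$ \cite{YKGY,GJ}.

Yuan and Jafar \cite{YJ} studied the two user MIMO IC with a separate level $\beta$ on each link, and obtained achievable DoF from signal space partitioning and elevated multiplexing. Hao, Rassouli and Clerckx \cite{HRC} studied the same setting independently. The sum-set inequalities of \cite{sumset} then led to the exact DoF regions of the two user MIMO IC \cite{YDJ} and broadcast channel \cite{BC}. These regions are explicit polytopes.

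\subsection*{From Two Users to $K$ Users}
The DoF region with more than two users is among the problems raised in \cite{YJ}, and \cite{sumset} expresses the hope that broad classes of networks can be characterized. We prove two results on the $K$ user problem.
\begin{enumerate}
\item With CSIT levels in $\{0,1\}$, it is undecidable whether the sum DoF equals a given integer (Theorem \ref{th:sum}).
\item With CSIT levels in $\{0,\beta\}$, for any fixed $\beta\in(0,1]$, determining the DoF region requires determining the closure of the entropy region (Theorem \ref{th:region}).
\end{enumerate}
The converses hold for arbitrary codes. Both results apply to the $K$ user MIMO IC, which includes the single antenna case.

Results of this kind are known for wired networks. Chan and Grant \cite{CG} embed the entropy region in network coding, and Li \cite{Li} proves that network coding is undecidable. These constructions use nodes that combine several messages. Partially connected wireless networks with constant channels are related to index coding \cite{TIM}, but the equivalence concerns linear schemes, and Sun and Jafar \cite{SJ} point out that it leaves open whether wireless DoF require non-Shannon inequalities. Our channels have no relays, cooperation, message side information or missing links. Their coefficients are generic and change in every time slot.

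\subsection*{Interference as a Measurement of Entropy}
One user, called the anchor, spreads a codeword over $m$ phases. The other users are divided into $m$ colors, one for each phase. Interference that arrives over well known links is aligned into a small subspace. Interference that arrives over poorly known links cannot be aligned, and it blocks a phase. A receiver of color $c$ that can listen to a set $B$ of other phases therefore pays only for the entropy of the anchor's phase $c$ given its phases in $B$.

The difficulty is the converse, since an arbitrary code need not have phases at all. We show that every code that meets certain outer bounds hides definite bits of the anchor from each receiver. Secret sharing these bits produces $m$ random variables with the required entropies.

Several ingredients are borrowed. The precoders are those of Cadambe and Jafar \cite{CJ}. Lemma \ref{lem:mask} refines the aligned images count of Davoodi and Jafar \cite{AIS,sumset}. Repetition as a way to cancel interference appears in \cite{NA}. Indexing receivers by an element and a subset follows the index coding construction of Blasiak, Kleinberg and Lubetzky \cite{BKL}. The undecidable problem that we reduce from is due to K\"uhne and Yashfe \cite{KY,Yashfe}.

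\medskip
{\it Notation:} $[m]=\{1,\dots,m\}$ and $A^c=[m]\setminus A$. We write $A+c$ for $A\cup\{c\}$, and $g(c\,|\,B)$ for $g(B+c)-g(B)$. Logarithms are to base $2$.

\section{System Model}
Transmitter $k$ has an independent message for Receiver $k$, $k\in[K]$. All signals are real, and
\begin{equation}
Y_k(t)=\sum_{j=1}^K H_{kj}(t)X_j(t)+Z_k(t),\qquad
H_{kj}(t)=\hat H_{kj}(t)+\sqrt{P^{-\beta_{kj}}}\,\tilde H_{kj}(t).
\end{equation}
The noise is i.i.d.\ $\mathcal N(0,1)$, and each input has average power at most $P$. The variables $\hat H_{kj}(t)$ and $\tilde H_{kj}(t)$ are all independent. The estimates $\hat H$ have one fixed bounded density and the errors $\tilde H$ have another. We assume that $1/\eta\le|\hat H|,|H|\le\eta$ and $|\tilde H|\le\eta$ for a constant $\eta$. For example, $\hat H$ may be uniform on $[1,2]$ and $\tilde H$ uniform on $[0,1]$.

Transmitters know all estimates. Receivers know all estimates and all coefficients. Common randomness is allowed. We set $\beta_{kk}=0$ throughout. The DoF region $\cD$ is the closure of the set of limits of $(R_1,\dots,R_K)/(\frac12\log P)$ over achievable rate tuples as $P\to\infty$. It is compact, and the sum DoF is $\cD_\Sigma=\max_{d\in\cD}\sum_k d_k$.

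\subsection*{The Networks}
Fix $\beta\in(0,1]$, integers $m,W\ge1$, and an integer $w_{c,A}\ge2$ for every $c\in[m]$ and $A\subseteq[m]\setminus\{c\}$. The users are the following.
\begin{itemize}
\item There are $W$ \emph{anchors}.
\item For each $(c,A)$ there are $w_{c,A}$ \emph{pairs} of users of \emph{type} $(c,A)$. These users have \emph{color} $c$. The two users of a pair are \emph{partners}.
\end{itemize}
If User $k$ has type $(c,A)$, let $\cU_k$ consist of its partner and all users whose color is in $A$. If User $k$ is an anchor, let $\cU_k=\emptyset$. For $j\ne k$ set
\[
\beta_{kj}=0\ \text{ if } j\in\cU_k\quad(\text{an \emph{uncertain} link}),\qquad
\beta_{kj}=\beta\ \text{ otherwise}\quad(\text{a \emph{known} link}).
\]
Whenever a type $(c,A)$ is under discussion, $B$ denotes $(A+c)^c$. For a pair $p$, $d_p$ is the sum of the DoF of its two users.

\subsection*{Polymatroids and Entropy}
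A polymatroid on $[m]$ is a nondecreasing submodular set function that vanishes at $\emptyset$. A set function is modular if it has the form $I\mapsto\sum_{c\in I}\tau_c$ with real $\tau_c$. Let $\Gb_m$ be the closure of the set of functions $I\mapsto H(\xi_c:c\in I)$, where $\xi_1,\dots,\xi_m$ are finite valued random variables. Its members are called \emph{almost entropic}. It is a convex cone that contains the nonnegative modular functions \cite{ZY97}.

A matroid with rank function $r$ is almost entropic if $r$ is. It is \emph{almost multilinear} if for every $\epsilon>0$ there are subspaces $V_e$ of a real vector space and an integer $b\geq 1$ such that $|r(I)-\frac1b\dim\sum_{e\in I}V_e|<\epsilon$ for all $I$. Other matroid terminology follows \cite{Oxley}. We use three results from the literature.

\begin{fact}[Mat\'u\v s and Csirmaz \cite{MC}]\label{f:mod}
If a polymatroid differs from a member of $\Gb_m$ by a modular function, then it belongs to $\Gb_m$.
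\end{fact}
Indeed, \cite[Theorem 1]{MC} states that if $h\in\Gb_m$, then $\Gb_m$ also contains its tight part $I\mapsto h(I)-\sum_{c\in I}h(c\,|\,[m]\setminus\{c\})$. Adding a modular function does not change the tight part, and a polymatroid is its tight part plus a nonnegative modular function.

\begin{fact}[Mat\'u\v s \cite{Matus}]\label{f:poly}
The cone $\Gb_4$ is not polyhedral.
\end{fact}

\begin{fact}[K\"uhne and Yashfe \cite{KY}, Yashfe \cite{Yashfe}]\label{f:word}
There are a finitely presented group with undecidable word problem, and an algorithm that maps each word in its generators to a finite list of matroids, with the following properties.
\begin{enumerate}
\item[(a)] If the word is nontrivial in the group, then some matroid in the list is almost multilinear.
\item[(b)] If some matroid in the list is almost entropic, then the word is nontrivial in the group.
\end{enumerate}
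\end{fact}
The group is torsion-free and sofic, and the matroids are partial Dowling geometries. The list and (a) are from \cite[Section 9]{KY}, where the field may be taken to have characteristic zero. (A complex arrangement gives a real one of twice the dimension.) Part (b) is the implication by which \cite{Yashfe} proves that almost entropic matroids cannot be recognized.

\section{Examples}
In these examples $\beta=1$, $W=1$ and all $w_{c,A}=2$. The anchor is User $0$. Each phase is divided into three equal \emph{units} of signal space, so a unit is worth $1/(3m)$ DoF.

\subsection{$(m,K)=(1,5)$}
There are an anchor and two pairs, and the only uncertain cross links are those between partners. All five users send one stream through the same alignment precoder. The anchor sends a second stream through another precoder, at a rate of $g\le1$ units.

At a receiver in one of the pairs, the other pair and the anchor's first stream align into one unit. The remaining two units must resolve the desired stream, the partner's stream and the anchor's second stream. So $d_0=(1+g)/3$, and every other user obtains $(1-g/2)/3$. Note that $d_0+d_p=1$. Each pair loses exactly the entropy of the anchor's second stream.

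\subsection{$(m,K)=(2,17)$}
There are now two phases, and color $c$ transmits only in phase $c$. Suppose that the anchor's second stream carries the same unit of information in both phases, so that $d_0=1/2$.

A receiver of type $(1,\emptyset)$ decodes this information in phase $2$ and cancels it in phase $1$. It obtains $1/6$ DoF. For a receiver of type $(1,\{2\})$, phase $2$ is blocked by unaligned interference. It must decode the anchor's information in phase $1$, and it obtains $1/12$ DoF. The difference between the two measures the mutual information between the anchor's phases.

\subsection{$(m,K)=(4,129)$}
With four phases, the pairs measure every conditional entropy of four random variables. Consider the polymatroid $g$ that equals $1$ on singletons, $3/2$ on all two element sets except $\{3,4\}$, and $2$ on all remaining nonempty sets. It satisfies all Shannon inequalities but violates the Zhang--Yeung inequality \cite{ZY98}. Theorem \ref{th:region} will show that the corresponding DoF tuple is not achievable by any code.

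\section{$K$ User IC: General Setting}
\begin{theorem}\label{th:sum}
There is an algorithm that maps each connected matroid $\mathcal M$ with at least two elements to a fully connected single antenna IC, with all $\beta_{kj}\in\{0,1\}$, and an integer $W$, such that
\begin{enumerate}
\item[(i)] $\cD_\Sigma\le W$;
\item[(ii)] if $\mathcal M$ is almost multilinear, then $\cD_\Sigma=W$;
\item[(iii)] if $\cD_\Sigma=W$, then $\mathcal M$ is almost entropic.
\end{enumerate}
Consequently, no algorithm decides, given $K$, a CSIT matrix in $\{0,1\}^{K\times K}$ and an integer $W$, whether $\cD_\Sigma=W$.
\end{theorem}

\begin{theorem}\label{th:region}
Let $\beta\in(0,1]$, $W=1$ and all $w_{c,A}=2$, so that $K=1+m2^{m+1}$. For a polymatroid $g$ on $[m]$ with $g(\{c\})\le1$ for all $c$, define the tuple $d(g)$ by
\begin{equation}\label{eq:tuple}
d_0=1-\beta+\frac{\beta}{3m}\big(m+g([m])\big),\qquad
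d_k=\frac{\beta}{3m}\Big(1-\frac{g(c\,|\,B)}{2}\Big),
\end{equation}
where $0$ is the anchor and $k$ has type $(c,A)$. Then $d(g)\in\cD$ if and only if $g\in\Gb_m$.
\end{theorem}

\begin{corollary}
For every $\beta\in(0,1]$ there is a $129$ user IC with CSIT levels in $\{0,\beta\}$ whose DoF region is not a polytope. For every fixed rational $\beta\in(0,1]$, membership of rational tuples in the DoF regions of ICs with levels in $\{0,\beta\}$ is undecidable.
\end{corollary}
\begin{proof}
The map $g\mapsto d(g)$ is affine and its domain is a polytope. If $\cD$ were a polytope for $m=4$, then $\{g\in\Gb_4: g(\{c\})\le1\ \forall c\}$ would be one too. This set generates the cone $\Gb_4$, contradicting Fact \ref{f:poly}. For the second claim take $g$ to be the rank function of a matroid, and recall that it is undecidable whether a matroid is almost entropic \cite{Yashfe}.
\end{proof}

Theorem \ref{th:sum} rules out any closed form or rational linear program, computable from the CSIT matrix, that gives the sum DoF of all networks. In particular, neither signal space partitioning nor any other scheme whose value is given by such a program can be optimal in general.

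The reason for the two different hypotheses in (ii) and (iii) is the following. Copies of a pair align with each other, so replication gives a pair any desired weight in the sum DoF. The anchor needs a weight as well, and we can align its copies only when its code is linear. Fact \ref{f:word} is strong enough to bridge this difference.

\subsection{The Network of a Matroid}\label{sec:matroid}
Replace each element of $\mathcal M$ by four parallel copies. The result is a connected matroid on a set $[m]$, with rank function $r$. Its dual is also connected, and has rank function
\[
r^*(A)=|A|+r(A^c)-r([m]).
\]
For a polymatroid $\psi$ on $[m]$ define
\[
\Lambda(\psi)=\sum_{(A,I)}\Big(\big[\psi(A)-\psi(I)\big]+\Big[\sum_{i\in I}\psi(\{i\})-\psi(I)\Big]\Big),
\]
where $A\subseteq[m]$ and $I$ runs over the maximal independent subsets of $A$ in the dual matroid. Then
\begin{equation}\label{eq:ray}
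\Lambda(\psi)\ge0,\quad\text{with equality if and only if } \psi=\lambda r^* \text{ for some }\lambda\ge0.
\end{equation}
This is the classical extremality of connected matroids \cite{Nguyen}. To verify it, note that both brackets are nonnegative and vanish at $r^*$. If they all vanish, then $\psi(A)=\sum_{i\in I}\psi(\{i\})$ for every $(A,I)$. Taking $A$ to be a circuit shows that $\psi(\{i\})$ is constant on that circuit. Any two elements lie on a common circuit, so $\psi=\lambda r^*$.

By telescoping each value of $\psi$, write $\Lambda(\psi)=\sum_{c,A}z_{c,A}\,\psi(c\,|\,A)$ with integers $z_{c,A}$ that do not depend on $\psi$. The network of $\mathcal M$ has $\beta=1$ and
\[
q=2+\max|z_{c,A}|,\qquad w_{c,A}=q\,|A|!\,(m-1-|A|)!-z_{c,A}\ \ge2,\qquad W=q\,m!.
\]
Summing the chain rule for $\psi([m])$ over all $m!$ orderings of $[m]$ gives
\begin{equation}\label{eq:weights}
\sum_{c,A}w_{c,A}\,\psi(c\,|\,A)=W\psi([m])-\Lambda(\psi).
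\end{equation}

\subsection{Proof for Achievability}
Let $\mathcal E$ be the set of known links. For an integer $\nu$ put $\cA_\nu=\{0,\dots,\nu-1\}^{\mathcal E}$, $N_0=|\cA_\nu|$ and $N_1=|\cA_{\nu+1}|$. Then $N_0/N_1\to1$ as $\nu\to\infty$. Write $\hat H^\alpha(t)=\prod_{(k,j)\in\mathcal E}\hat H_{kj}(t)^{\alpha_{kj}}$.

A \emph{signature} is a sequence $u(t)$, i.i.d.\ uniform on $[1,2]$ and known to all nodes. Different signatures are independent. A \emph{stream} with signature $u$ consists of $N_0$ symbols $x_\alpha$, sent as
\[
u(t)\sum_{\alpha\in\cA_\nu}\hat H^\alpha(t)\,x_\alpha .
\]
Symbols have power $\Theta(P^\beta)$, with a constant small enough for the power constraint. The estimation error on a known link then contributes $O(1)$ power, and we absorb it into the noise.

Suppose that several transmitters $j$ send streams $(x_{j,\alpha})$ with signature $u$, and reach Receiver $k$ over known links. Their sum at that receiver is
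\begin{equation}\label{eq:align}
u(t)\sum_{\alpha\in\cA_{\nu+1}}\hat H^\alpha(t)\,\sigma_\alpha,\qquad \sigma_\alpha=\sum_j x_{j,\alpha-e_{kj}},
\end{equation}
where $e_{kj}$ is a unit vector and symbols with indices outside $\cA_\nu$ are zero. We call this one \emph{aligned stream}. It has $N_1$ unknowns. A stream that arrives over a direct or uncertain link is multiplied by a further variable $H_{kj}(t)$.

A block consists of $m$ phases with $3aN_1$ slots each, where $a$ is specified below. Users of color $c$ transmit only in phase $c$. A receiver of type $(c,A)$ ignores the phases in $A$. In the phases in $B$ it hears only known links. In phase $c$ it hears known links, its own transmitter and its partner.

In each linear system below, different unknowns are multiplied by different monomials. By Lemma \ref{lem:rank} in the Appendix, a phase can therefore resolve any $3a$ streams, counting each aligned stream once, with probability one. The law of the system matrix does not depend on $P$. Hence we may discard an arbitrarily small fraction of ill-conditioned blocks and recover every unknown in the others with $O(1)$ mean squared error. With Gaussian codebooks across blocks, a resolved symbol thus carries $\frac\beta2\log P-o(\log P)$ bits per block.

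\subsubsection{Case 1: Many anchors and a linear code (Theorem \ref{th:sum}(ii))}
Fix $\epsilon>0$. Since $\mathcal M$ is almost multilinear, there are an arbitrarily large integer $a$ and linear maps $L_c:\mathbb R^D\to\mathbb R^{2a}$, equal on the four copies of each element, such that
\begin{equation}\label{eq:approx}
\big|\operatorname{rank}(L_c:c\in I)-2a\,r(I)\big|\le\epsilon a\qquad\text{for all } I\subseteq[m].
\end{equation}
To obtain them, start from a sufficiently accurate subspace arrangement, take direct sums of copies so that $b=2a$, and trim each $V_e$ to dimension at most $2a$. Let the rows of $L_c$ span the corresponding subspace. We may assume that the $L_c$ have no common kernel, so that $D\ge(2r([m])-\epsilon)a$.

We use signatures $u_1,\dots,u_a$ and $v_1,\dots,v_{2a}$. Anchor $j$ has vectors $y_{j,\alpha}\in\mathbb R^D$, $\alpha\in\cA_\nu$, of independent symbols. In phase $c$ it sends $a$ fresh streams with the signatures $u_i$. It also sends $2a$ streams with the signatures $v_i$, whose $\alpha$th symbols are the coordinates of $L_cy_{j,\alpha}$.

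A type $(c,A)$ is \emph{active} if $r(c\,|\,B)=0$. Each user of an active type sends $a'=\lfloor(1-\epsilon)a\rfloor$ fresh streams in phase $c$, with signatures $u_1,\dots,u_{a'}$. The other types are silent.

\emph{An active receiver $k$.} Put $\sigma_\alpha=\sum_jy_{j,\alpha-e_{kj}}$, summed over the anchors. By \eqref{eq:align}, the aligned $v$ streams in phase $i$ have symbols $L_i\sigma_\alpha$, with the same $\sigma_\alpha$ in every phase. In a phase $i\in B$ there are only $3a$ aligned streams, so the receiver recovers $L_i\sigma_\alpha$.

These values determine $L_c\sigma_\alpha$ modulo the subspace $L_c(\bigcap_{i\in B}\ker L_i)$. By \eqref{eq:approx} this subspace has dimension $\delta\le2\epsilon a$. After subtracting the determined part, the $v$ streams in phase $c$ reduce to $\delta$ aligned streams. Their signatures are linearly independent combinations of the $v_i(t)$, so they have a joint density and Lemma \ref{lem:rank} still applies. Phase $c$ now contains $a+\delta+2a'\le3a$ streams, and the desired ones are resolved.

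\emph{An anchor's receiver.} Consider jointly the four phases that belong to one element of $\mathcal M$. Each has $a$ aligned $u$ streams and $a$ desired $u$ streams of its own. The four phases share the same $2a$ aligned $v$ streams and the same $2a$ desired $v$ streams. Match to each phase its own $2a$ streams and $a$ of the $4a$ shared ones. By Lemma \ref{lem:rank} all are resolved. The receiver thus obtains its $u$ streams and all $L_cy_{j,\alpha}$, hence all $y_{j,\alpha}$.

\emph{The sum DoF.} Let $\nu\to\infty$, then $a\to\infty$ and $\epsilon\to0$. Each anchor achieves $(m+2r([m]))/(3m)$ DoF, and each active user achieves $1/(3m)$. Since $r^*(c\,|\,A)=1-r(c\,|\,B)$, a pair of type $(c,A)$ achieves $\frac{2}{3m}r^*(c\,|\,A)$. By \eqref{eq:ray} and \eqref{eq:weights} the total is
\[
W\,\frac{m+2r([m])}{3m}+W\,\frac{2(m-r([m]))}{3m}=W .
\]

\subsubsection{Case 2: One anchor and an arbitrary code (Theorem \ref{th:region})}
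Let $g\in\Gb_m$. Since $\cD$ is closed, we may assume that $g(I)=\lambda H(\xi_c:c\in I)$ for some $\lambda>0$ and finite valued $\xi_c$, and that $g(\{c\})<1$ for all $c$.

The term $1-\beta$ in \eqref{eq:tuple} comes from signal space partitioning as in \cite{YJ}. The anchor superimposes a Gaussian codeword of power $P/2$ that carries $1-\beta$ DoF. Every receiver decodes it while treating all streams as noise, and removes it.

For the streams take $a=1$ and two signatures $u,v$. Call the rate of one resolved stream a unit. As $\nu\to\infty$, a unit is worth $\beta/(3m)$ DoF. Let $b$ be the number of bits in one unit over the whole code, and let $\Omega$ be the set of strongly typical tuples $(\omega_1,\dots,\omega_m)$ for $\lfloor\lambda b\rfloor$ independent copies of $(\xi_1,\dots,\xi_m)$. For any $\delta>0$, a suitable typicality parameter and large $b$ give the following.
\begin{itemize}
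\item $\log|\Omega|\ge b(g([m])-\delta)$.
\item For each value of $(\omega_i)_{i\in B}$, at most $2^{b(g(c|B)+\delta)}$ values of $\omega_c$ occur with it in $\Omega$.
\end{itemize}
Part of the anchor's message selects an element of $\Omega$. In phase $c$ the anchor sends a $v$ stream, drawn from a random Gaussian codebook indexed by $\omega_c$. It also sends a $u$ stream with one fresh unit of information. Each user of type $(c,A)$ sends a $u$ stream in phase $c$, at a rate of $1-g(c\,|\,B)/2-\delta$ units.

\emph{The anchor's receiver.} Each phase contains one aligned stream and two desired streams. All are resolved, so the anchor achieves $m+g([m])-\delta$ units.

\emph{A receiver of type $(c,A)$.} A phase $i\in B$ contains one aligned $u$ stream and the anchor's $v$ stream. The receiver decodes $\omega_i$, since $g(\{i\})<1$.

In phase $c$ it sees the aligned $u$ stream and three other streams: its own, its partner's, and the anchor's $v$ stream. Given any one of the three, the other two can be resolved. The resulting three user multiple access channel therefore supports all rates that are below one unit each and below two units in total. The search for $\omega_c$ is confined to the values compatible with $(\omega_i)_{i\in B}$, so in the union bound the anchor has rate $g(c\,|\,B)+\delta<1$, for small $\delta$. The three rates add up to $2-\delta$, and decoding succeeds.

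Letting $\delta\to0$ and $\nu\to\infty$ gives \eqref{eq:tuple}.

\subsection{Proof for Converse}
Both converses follow from one statement, which holds for every network of Section 2.

\begin{proposition}\label{prop}
Let $d\in\cD$ and let $0$ be any anchor. There is a nondecreasing submodular function $f:2^{[m]}\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $d_0\le f(\emptyset)$, and $d_0+d_j\le1$ for every other anchor $j$.
\item[(b)] $d_p\le f(c\,|\,A)$ for every pair $p$ of type $(c,A)$.
\item[(c)] If equality holds in (b) for every pair, then $I\mapsto f(I^c)-f([m])$ differs from a member of $\Gb_m$ by a modular function.
\end{enumerate}
\end{proposition}

Take a sequence of codes along which $P$ and the length $n$ tend to infinity, the error probability tends to zero, and the normalized rates tend to $d$. Limits and $o(\cdot)$ refer to this sequence. Put $\ell=\lceil\frac12\log P\rceil$.

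Let $\Theta$ consist of the common randomness, all estimates, and the true coefficients of all known links. Let $\cH$ consist of $\Theta$ and all remaining coefficients. Given $\Theta$, the codewords are independent of each other and of the remaining coefficients. Define
\[
\bar X_j(t)=\lfloor X_j(t)\rfloor \bmod 2^\ell,\qquad
\bar Y_k^{\cJ}(t)=\Big\lfloor\sum_{j\in\cJ}H_{kj}(t)\bar X_j(t)\Big\rfloor .
\]
A symbol without a time index denotes the whole sequence. Lemma \ref{lem:quant} in the Appendix shows that for $k\notin\cJ$,
\begin{equation}\label{eq:fano}
nR_k\le H(\bar Y_k^{\cJ+k}\mid\cH)-H(\bar Y_k^{\cJ}\mid\cH)+o(n\ell).
\end{equation}

\subsubsection{Step 1: Masks}
For $s\in\{0,\dots,\ell\}^n$, let $|s|=\sum_ts(t)$ and $[x]_s=(\lfloor x(t)/2^{s(t)}\rfloor)_t$. Thus $s$ hides the $s(t)$ least significant bits at time $t$.

For $k\ne0$ put $\cJ_k=\cU_k+0$. Lemma \ref{lem:mask} in the Appendix provides a label $S_k$, which is a function of the codewords and $\Theta$. It takes at most $2^{O(n\log\ell)}$ values and determines a vector $s_k$ such that
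\begin{equation}\label{eq:mask}
H(\bar Y_k^{\cJ_k}\mid\cH)\ge \mathbb E|s_k|+H\big(([\bar X_j]_{s_k})_{j\in\cJ_k}\mid S_k,\Theta\big)-o(n\ell).
\end{equation}
Let $S=(S_k)_{k\ne0}$ and $T=(S,\Theta)$. Then $H(S)=o(n\ell)$.

A \emph{mask} is a vector $s\in\{0,\dots,\ell\}^n$ that may depend on $T$. For a mask $s$ and a set $J$ of users not containing $0$, define
\[
\mu(s)=\frac{\mathbb E|s|}{n\ell},\qquad h_j(s)=\frac{H([\bar X_j]_s\mid T)}{n\ell},
\]
\[
F_J(s)=\mu(s)+h_0(s)+\sum_{j\in J}h_j(s),\qquad \varphi(J)=\min_sF_J(s).
\]
The minimum exists, because for each value of $T$ there are finitely many choices.

Write $\vee$ and $\wedge$ for the pointwise maximum and minimum of masks. The function $\mu$ is modular. Each $h_j$ is nonincreasing and satisfies
\begin{equation}\label{eq:subm}
h_j(s\wedge s')+h_j(s\vee s')\le h_j(s)+h_j(s').
\end{equation}
Hiding one more bit lowers an entropy by at most one bit, so $F_\emptyset=\mu+h_0$ is nondecreasing. In particular $\varphi(\emptyset)=h_0(\mathbf 0)$. Hiding all bits shows that $\varphi\le1$. Clearly $\varphi$ is nondecreasing. It is also submodular, because
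\[
F_J(s)+F_{J'}(s')\ge F_{J\cup J'}(s\vee s')+F_{J\cap J'}(s\wedge s').
\]

\subsubsection{Step 2: Rate bounds}
We claim that
\begin{equation}\label{eq:rate}
d_0\le\varphi(\emptyset)+o(1),\qquad
d_k\le\varphi(J+k)-\varphi(J)+o(1)\quad\text{for } k\ne0,\ J\subseteq\cU_k .
\end{equation}
The first bound follows from \eqref{eq:fano} with $\cJ=\emptyset$, since $H(\bar X_0\mid\Theta)\le H(\bar X_0\mid T)+H(S)$. For the second, submodularity allows us to assume that $J=\cU_k$.

Let $s$ be any mask. Given $\cH$, $S$ and the $[\bar X_j]_s$ for $j\in\cJ_k+k$, the output $\bar Y_k^{\cJ_k+k}(t)$ has $O(2^{s(t)})$ possible values. Minimizing over $s$ gives
\begin{equation}\label{eq:up}
H(\bar Y_k^{\cJ_k+k}\mid\cH)\le n\ell\,\varphi(\cU_k+k)+o(n\ell).
\end{equation}
For a bound in the other direction, note that the codewords are nearly independent given $T$:
\[
\sum_{j\in\cJ_k}H(\bar X_j\mid T)-H\big((\bar X_j)_{j\in\cJ_k}\mid T\big)\le H(S).
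\]
This holds because they are independent given $\Theta$. The left side is a conditional divergence from the product of the marginals. By data processing, it does not increase when each $\bar X_j$ is replaced by $[\bar X_j]_{s_k}$. Conditioning on all of $S$ in \eqref{eq:mask} therefore yields
\begin{equation}\label{eq:low}
H(\bar Y_k^{\cJ_k}\mid\cH)\ge n\ell\,F_{\cU_k}(s_k)-o(n\ell)\ge n\ell\,\varphi(\cU_k)-o(n\ell).
\end{equation}
Together, \eqref{eq:fano}, \eqref{eq:up} and \eqref{eq:low} prove \eqref{eq:rate}.

Pass to a subsequence on which every value of $\varphi$ converges. Let $J_A$ be the set of users with color in $A$, and define $f(A)=\lim\varphi(J_A)$. This function is nondecreasing and submodular. Part (a) follows from \eqref{eq:rate}, since for another anchor $j$ we have $d_j\le1-\varphi(\emptyset)+o(1)$.

For a pair $p=\{k,k'\}$ of type $(c,A)$, apply \eqref{eq:rate} to $k$ with $J=J_A$, and to $k'$ with $J=J_A+k$. The sum is
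\begin{equation}\label{eq:pair}
d_p\le\varphi(J_A\cup p)-\varphi(J_A)+o(1).
\end{equation}
Since $J_A\cup p\subseteq J_{A+c}$, this proves (b).

\subsubsection{Step 3: Equality forces one mask per color}
Assume equality in (b) for every pair. For each $A$, let $s_A$ be a mask that minimizes $F_{J_A}$.

Fix $c\in A$, put $A'=A\setminus\{c\}$, and let $p$ be a pair of type $(c,A')$. By \eqref{eq:pair} and the assumed equality,
\[
f(A)-o(1)\le\varphi(J_{A'}\cup p)\le F_{J_{A'}\cup p}(s_A)=\varphi(J_A)-\sum_{j\in J_{\{c\}}\setminus p}h_j(s_A).
\]
So $h_j(s_A)=o(1)$ for every user $j$ of color $c$ outside $p$. There are at least two disjoint pairs of type $(c,A')$. Hence $h_j(s_A)=o(1)$ for every user $j$ of color $c$.

Now define
\[
\rho_c=\bigwedge_{A\ni c}s_A,\qquad \rho_A=\bigvee_{c\in A}\rho_c,\qquad\rho_\emptyset=\mathbf 0 .
\]
By \eqref{eq:subm}, $h_j(\rho_c)=o(1)$ for every $j$ of color $c$. By monotonicity, $h_j(\rho_A)=o(1)$ for every $j\in J_A$. Moreover $\rho_A\le s_A$, and $F_\emptyset$ is nondecreasing. It follows that
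\[
\varphi(J_A)\le F_{J_A}(\rho_A)=F_\emptyset(\rho_A)+o(1)\le F_\emptyset(s_A)+o(1)\le\varphi(J_A)+o(1).
\]
We have shown that
\begin{equation}\label{eq:structure}
f(A)=\mu(\rho_A)+h_0(\rho_A)+o(1)\qquad\text{for every }A\subseteq[m].
\end{equation}

\subsubsection{Step 4: From masks to random variables}
Condition on $T$, which fixes the masks. To each of the $n\ell$ bits of $\bar X_0$, attach the set $C$ of colors $c$ for which $\rho_c$ hides that bit. The bit is left visible by $\rho_{I^c}$ exactly when $C\subseteq I$.

If $C\ne\emptyset$, split the bit into $|C|$ binary shares, one for each color in $C$. The shares are uniform subject to their sum modulo $2$ being the bit. Use independent randomness for different bits. Let $\xi_c$ be the collection of all shares given to color $c$.

Consider the shares of one bit that are held by a set $I$ of colors. If $C\not\subseteq I$, they are $|C\cap I|$ uniform bits, independent of $\bar X_0$. If $\emptyset\ne C\subseteq I$, they are equivalent to the bit itself together with $|C\cap I|-1$ such uniform bits.

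Summed over all bits, $|C\cap I|$ equals $\sum_{c\in I}|\rho_c|$. The number of bits with $\emptyset\ne C\subseteq I$ is $|\rho_{[m]}|-|\rho_{I^c}|$. The bits with $C=\emptyset$ form $[\bar X_0]_{\rho_{[m]}}$, and we condition on them. This gives
\begin{align*}
\frac{H\big((\xi_c)_{c\in I}\mid[\bar X_0]_{\rho_{[m]}},T\big)}{n\ell}
&=\sum_{c\in I}\mu(\rho_c)-\mu(\rho_{[m]})+\mu(\rho_{I^c})+h_0(\rho_{I^c})-h_0(\rho_{[m]})\\
&=\sum_{c\in I}\mu(\rho_c)+f(I^c)-f([m])+o(1),
\end{align*}
where the last step uses \eqref{eq:structure}. As a function of $I$, the left side is a scaled average of entropy functions, so it belongs to $\Gb_m$. Passing to a subsequence on which each $\mu(\rho_c)\in[0,1]$ converges proves (c).\hfill$\square$

\subsubsection{Step 5: The converse of Theorem \ref{th:region}}
Suppose that $d(g)\in\cD$, and take $f$ from Proposition \ref{prop}. Order the colors as $c_1,\dots,c_m$, and choose a pair $p_i$ of type $(c_i,\{c_1,\dots,c_{i-1}\})$ for each $i$. By \eqref{eq:tuple} and the chain rule for $g$,
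\[
1=d_0+\sum_{i=1}^md_{p_i}\le f([m])\le1 .
\]
Every pair occurs in such a chain, so equality holds in (b) for every pair. Telescoping from $I^c$ up to $[m]$ gives
\[
f(I^c)-f([m])=\frac{\beta}{3m}\big(g(I)-2|I|\big).
\]
By (c) and Fact \ref{f:mod}, $g\in\Gb_m$.\hfill$\square$

\subsubsection{Step 6: The converse of Theorem \ref{th:sum}, and undecidability}
Let $d\in\cD$ for the network of Section \ref{sec:matroid}. Let $0$ be an anchor with the largest DoF, take $f$ from Proposition \ref{prop}, and put $\psi=f-f(\emptyset)$. Then $\psi$ is a polymatroid. By (a), (b), \eqref{eq:weights} and \eqref{eq:ray},
\begin{equation}\label{eq:final}
\sum_kd_k\le Wd_0+W\psi([m])-\Lambda(\psi)\le Wf([m])-\Lambda(\psi)\le W .
\end{equation}
This proves (i).

If $\cD_\Sigma=W$, choose $d$ to attain it. Every inequality used in \eqref{eq:final} is then an equality. So all anchors have DoF $d_0=f(\emptyset)$, equality holds in (b) for every pair, $f([m])=1$ and $\Lambda(\psi)=0$. There are at least two anchors, so (a) gives $d_0\le1/2$, and hence $\psi([m])\ge1/2$. By \eqref{eq:ray}, $\psi=\lambda r^*$ with $\lambda>0$. Therefore
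\[
f(I^c)-f([m])=\lambda\big(r^*(I^c)-r^*([m])\big)=\lambda\big(r(I)-|I|\big).
\]
By (c) and Fact \ref{f:mod}, $r$ is almost entropic. So is its restriction $\mathcal M$. This proves (iii).

Finally, suppose that an algorithm could decide whether $\cD_\Sigma=W$. Given a word, compute the list of Fact \ref{f:word}. Accept a matroid in the list if $\cD_\Sigma=W$ for the network of each of its connected components with at least two elements.

If the word is nontrivial, then some matroid in the list is almost multilinear. So are its components, and by (ii) it is accepted. Conversely, if a matroid is accepted, then by (iii) all its components are almost entropic, the single element ones trivially. So is their direct sum, and the word is nontrivial. We would thus have solved an undecidable word problem.\hfill$\square$

\section{Conclusion}
A mixture of perfect and finite precision CSIT makes the sum DoF of the fully connected single antenna interference channel undecidable. For any positive CSIT level in place of perfect CSIT, the DoF region is at least as hard to describe as the closure of the entropy region. The exact characterizations known for two users, and for the two extreme CSIT models, therefore have no general algorithmic counterpart for $K$ users.

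These results concern exact values, and the number of users is part of the input. They do not exclude approximation algorithms, or exact answers for structured CSIT matrices. We have not determined whether the sum DoF remains undecidable when the two levels are $0$ and a fixed $\beta<1$, nor the smallest number of users for which the DoF region fails to be a polytope.

\appendix
\section*{Appendix}
\begin{lemma}\label{lem:rank}
Suppose that each row of a matrix has its own set of variables, and that all the variables together have a joint density. Suppose that the nonzero entries of each row are distinct monomials in the variables of that row. If the columns can be matched to distinct rows in which they are nonzero, then the matrix has full column rank almost surely.
\end{lemma}
\begin{proof}
Expand the determinant of the square submatrix on the matched rows. At least one term is nonzero. Different permutations that give nonzero terms give different monomials, so nothing cancels. A nonzero polynomial vanishes with probability zero.
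\end{proof}

The next two lemmas use the notation of the converse. The first is a standard quantization step, as in \cite{AIS}.

\begin{lemma}\label{lem:quant}
Inequality \eqref{eq:fano} holds for every set $\cJ$ of users and every $k\notin\cJ$.
\end{lemma}
\begin{proof}
Give Receiver $k$ the codewords of all transmitters outside $\cJ+k$, and let $Y'$ be its output after they are subtracted. By Fano's inequality and independence,
\[
nR_k\le I(X_k;Y'\mid\cH)+o(n\ell).
\]
Write $\bar Y=\bar Y_k^{\cJ+k}$, and let $Q$ be the collection of all integers $\lfloor X_j(t)/2^\ell\rfloor$. Their second moments are $O(1)$ on average over $t$, so $H(Q)=O(n)$.

Given $Q$, $\bar Y$ and $\cH$, the sequence $Y'$ is a known sequence plus $E+Z_k$. Here $E$ has bounded entries and is determined by the inputs and $\cH$, while $Z_k$ is independent of these. With $h$ denoting differential entropy,
\[
I(X_k;Y'\mid\bar Y,\cH)\le H(Q)+h(E+Z_k)-h(Z_k)=O(n).
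\]
Hence $nR_k\le H(\bar Y\mid\cH)-H(\bar Y\mid X_k,\cH)+o(n\ell)$.

Given $X_k$ and $\cH$, each $\bar Y(t)$ determines $\bar Y_k^{\cJ}(t)$ up to two choices. Also $\bar Y_k^{\cJ}$ is independent of $X_k$ given $\cH$. So $H(\bar Y\mid X_k,\cH)\ge H(\bar Y_k^{\cJ}\mid\cH)-n$.
\end{proof}

\begin{lemma}\label{lem:mask}
For $k\ne0$ there is a function $S_k$ of $(\bar X_j)_{j\in\cJ_k}$ and $\Theta$, with at most $2^{O(n\log\ell)}$ values, that determines a vector $s_k\in\{0,\dots,\ell\}^n$ satisfying \eqref{eq:mask}.
\end{lemma}
\begin{proof}
Fix $\Theta$. Write $\bar X=(\bar X_j)_{j\in\cJ_k}$, and let $p$ be its law. Say that two values $x,x'$ of $\bar X$ \emph{align} if they give the same output $\bar Y_k^{\cJ_k}$. This is an event in the uncertain coefficients. Put
\[
\Delta_t=\max_{j\in\cJ_k}|x_j(t)-x'_j(t)|,
\]
and let $s(t)\in\{0,\dots,\ell\}$ be the least integer with $\Delta_t<2^{s(t)}$.

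We claim that the outputs agree at time $t$ with probability at most $C2^{-s(t)}$, for a constant $C\ge1$. We may assume that $s(t)\geq 1$, so that $\Delta_t\ge2^{s(t)-1}$. Agreement requires
\[
\Big|\sum_{j\in\cJ_k}H_{kj}(t)\big(x_j(t)-x_j'(t)\big)\Big|<1 .
\]
Suppose first that some $j\in\cU_k$ has $|x_j(t)-x'_j(t)|\ge\Delta_t/(2K\eta^2)$. Given the other coefficients, $H_{kj}(t)$ must then lie in an interval of length $O(1/\Delta_t)$, and it has a bounded density. If there is no such $j$, then $\Delta_t$ is attained at the anchor. The sum then has magnitude at least $\Delta_t/(2\eta)$, so agreement is impossible unless $\Delta_t<2\eta$. This proves the claim.

By independence over time, $x$ and $x'$ align with probability at most $C^n2^{-|s|}$. Furthermore $[x']_s=[x]_s+e$ for some $e\in\{-1,0,1\}^{\cJ_k\times[n]}$. Let $p_s$ be the law of $[\bar X]_s$. Grouping the values $x'$ according to $(s,e)$ gives
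\[
\pi(x):=\sum_{x'}p(x')\Pr(x,x'\text{ align})\le C^n\sum_{(s,e)}2^{-|s|}\,p_s([x]_s+e).
\]
The last sum has $N\le((\ell+1)3^K)^n$ terms. Let $S_k(x)=(s_k,e_k)$ be the index of its largest term, with ties broken in a fixed order. Then
\[
-\log\pi(x)\ge|s_k|-\log p_{s_k}([x]_{s_k}+e_k)-\log(C^nN).
\]
For given coefficients, the probability of the output produced by $x$ is the total mass of the $x'$ that align with $x$. Jensen's inequality, applied to the average over the uncertain coefficients, shows that the conditional entropy of $\bar Y_k^{\cJ_k}$ is at least $\mathbb E[-\log\pi(\bar X)]$.

Finally, condition on $S_k=(s,e)$. The function $y\mapsto p_s(y+e)$ is nonnegative and sums to at most one. By Gibbs' inequality,
\[
\mathbb E\big[-\log p_{s}([\bar X]_s+e)\,\big|\,S_k=(s,e)\big]\ge H\big([\bar X]_s\mid S_k=(s,e)\big).
\]
Since $\log(C^nN)=O(n\log\ell)$, averaging over $S_k$ and $\Theta$ gives \eqref{eq:mask}.
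\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{AIS} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{YKGY} S. Yang, M. Kobayashi, D. Gesbert and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, vol. 16, 2012.
\bibitem{YJ} B. Yuan and S. A. Jafar, ``Elevated multiplexing and signal space partitioning in the 2 user MIMO IC with partial CSIT,'' arXiv:1604.00582, 2016.
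\bibitem{HRC} C. Hao, B. Rassouli and B. Clerckx, ``Achievable DoF regions of MIMO networks with imperfect CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{sumset} A. G. Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' arXiv:1703.01168.
\bibitem{YDJ} B. Yuan, A. G. Davoodi and S. A. Jafar, ``DoF region of the MIMO interference channel with partial CSIT,'' \emph{Proc. IEEE GLOBECOM}, 2017.
\bibitem{BC} A. G. Davoodi and S. A. Jafar, ``Degrees of freedom region of the $(M,N_1,N_2)$ MIMO broadcast channel with partial CSIT: An application of sum-set inequalities based on aligned image sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{CG} T. Chan and A. Grant, ``Dualities between entropy functions and network codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
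\bibitem{TIM} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{SJ} H. Sun and S. A. Jafar, ``Index coding capacity: How far can one go with only Shannon inequalities?'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{NA} N. Naderializadeh and A. S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{BKL} A. Blasiak, R. Kleinberg and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' \emph{Proc. IEEE FOCS}, 2011.
\bibitem{KY} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear representability of matroids,'' \emph{Duke Math. J.}; arXiv:2206.03465.
\bibitem{Yashfe} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.
\bibitem{ZY97} Z. Zhang and R. W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
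\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{MC} F. Mat\'u\v s and L. Csirmaz, ``Entropy region and convolution,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1310.5957.
\bibitem{Matus} F. Mat\'u\v s, ``Infinitely many information inequalities,'' \emph{Proc. IEEE ISIT}, 2007.
\bibitem{ZY98} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{Nguyen} H. Q. Nguyen, ``Semimodular functions and combinatorial geometries,'' \emph{Trans. Amer. Math. Soc.}, vol. 238, 1978.
\end{thebibliography}
\end{document}
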